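\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Hodd}{H^{\mathrm{odd}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{clique}{Strategy ``Clique''}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimality and Analysis of the Clique Algorithm]{Clustering with Pairwise
Queries: Optimality and Analysis of the Clique Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

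\begin{abstract}
A random partition of $n$ items is to be recovered by asking whether two items
lie in the same class. The clique algorithm inserts the items one by one and
tries larger classes first. Lutz, de Panafieu, Scott and Stein conjectured that
it minimizes the expected number of queries when the classes of the items are
independent and identically distributed. We prove this for every $n$ and every
distribution, and extend it to all exchangeable random partitions of the
positive integers. We also compute the minimum, both exactly and asymptotically.

The main step concerns two classes. A potential function shows that the
strategy ``Count'' from dual-pivot quicksort remains optimal when arbitrary
pairs of items may be compared.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In active clustering, also known as equivalence class sorting or the partition
problem, the items $1,\dots,n$ are divided into unknown classes. An algorithm
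repeatedly picks two items and is told whether they belong to the same class. It
stops when the answers determine the partition. Its cost is the number of
queries.

We study the average cost. In the basic model, each item independently receives
color $i$ with probability $p_i$, where $p_1\ge\dots\ge p_k>0$, and the classes
are the sets of items of equal color. A simple way to find them is to keep the
partition of the items treated so far and to compare the next item with one
member of each block until a match occurs. If the blocks are tried in order of
decreasing size, this is called the \emph{clique algorithm}. There are many
other ways to proceed. An algorithm may compare two unclassified items, set an
item aside after a few answers, or cluster several groups separately and then
merge them.

The worst case is understood: for $k$ classes, $nk-\binom{k+1}{2}$ queries are
necessary and sufficient when $k$ is unknown
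\cite{ReyzinSrivastava,LiuMukherjee}. Upper bounds on the average cost for
several distributions were given by Devanny, Goodrich and Jetviroj~\cite{DGJ}.
Lutz, de Panafieu, Scott and Stein~\cite{LPSS} characterized the optimal
algorithms for a uniformly random set partition. For independent colors they
showed that the clique algorithm needs $(1+o(1))\,n\sum_i ip_i$ queries on
average. They conjectured that no algorithm has a smaller average cost
\cite[Conjecture~5]{LPSS}. To our knowledge this has remained open, even for the
leading term.

Our starting point is the analysis of dual-pivot quicksort by Aum\"uller,
Dietzfelbinger, Heuberger, Krenn and Prodinger~\cite{ADHKP}. The strategy
``Count'', introduced in~\cite{AD}, bets that the next element is small or
large according to which kind has been seen more often. In~\cite{ADHKP}, the
comparisons are split into necessary and additional ones, and the conditional
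law of the next element shows that ``Count'' minimizes the expected number of
additional ones. That number is then read off from the zeros of a lattice path.
We observe that the clique algorithm runs ``Count'' on all pairs of colors at
once, with the negative answers in the role of the additional comparisons.

The optimality proof in~\cite{ADHKP} compares strategies round by round. This
is possible because every strategy has the same information after a given
number of rounds. A related fact is the optimality of frequency counts for
self-organizing lists~\cite{HofriShachnai}. In clustering, the information
depends on the algorithm, and a competitor can prepare queries that succeed
with higher probability than any query of ``Count''. Our main task is to show
that such preparation never pays off. This proves the conjecture.

\section{Overview and Results}\label{sec:results}

We write $[n]=\{1,\dots,n\}$ and $\Hodd_s=\sum_{m\le s,\ m\text{ odd}}1/m$.
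Logarithms are natural. The number of queries of an algorithm is denoted by $Q$,
and the superscript $\cl$ refers to the clique algorithm. After the definitions
in Section~\ref{sec:background}, the paper has three parts.

\subsection*{Part~\ref{part:two}: Two Colors}
We consider independent, biased signs and strategies that must link all items by
queries. Theorem~\ref{thm:two} states that ``Count'' receives the fewest
negative answers on average. The proof assigns an explicit potential to each
connected component of the graph of queries. This is the main new ingredient.

\subsection*{Part~\ref{part:cost}: The Cost of the Clique Algorithm}
We split the cost according to pairs of colors and express each contribution by
a lattice path. Theorem~\ref{thm:exact} gives the exact expectation. For
$p_1>\dots>p_k$ it implies
\[
 \E Q^{\cl}=n\sum_{i=1}^k ip_i-k+\sum_{i<j}\frac{p_j}{p_i-p_j}+O(\rho^n)
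\]
with some $\rho<1$. Equal probabilities are included in
Corollary~\ref{cor:asy}. If the colors come from the P\'olya urn used
in~\cite{ADHKP}, the cost is $\frac{k+3}{4}n+\frac{k(k-1)}{8}\log n+O(1)$; see
Theorem~\ref{thm:urn}.

\subsection*{Part~\ref{part:opt}: Optimality of the Clique Algorithm}
The main result combines Theorems~\ref{thm:main} and~\ref{thm:exch}.

\begin{theorem*}
Let $n\ge1$. Suppose that the colors of the items are independent and
identically distributed or, more generally, that the partition is the
restriction to $[n]$ of an exchangeable random partition of $\N$. Then every
correct algorithm satisfies $\E Q\ge\E Q^{\cl}$.
\end{theorem*}

The competing algorithm may be randomized and may depend on the distribution,
whereas the clique algorithm uses no knowledge of it. The formulas of
Part~\ref{part:cost} are therefore the average-case complexity of the problem.

Finally, we consider algorithms that may rely on a promise of at most $k$
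classes. Their worst-case expected cost is shown to be
$\bigl(\frac{k+1}{2}-O(1/\log k)\bigr)n+O(k^2)$ (Theorem~\ref{thm:promise}). For
this variant we do not obtain the exact coefficient of $n$.

\section{Background: Algorithms and Query Graphs}\label{sec:background}

A deterministic algorithm is a finite binary decision tree. Its inner nodes are
queries $\{u,v\}$ with the answers \emph{yes} and \emph{no}. We may assume that
no query is repeated, so $Q\le\binom n2$. A randomized algorithm is a random
tree that is independent of the input. We prove lower bounds for deterministic
algorithms; they extend to randomized ones by averaging.

The \emph{transcript} is the list of the queries made so far, with their
answers. The \emph{query graph} has the items as vertices and the queries as
edges. An algorithm is \emph{correct} if, for every input partition, no other
partition agrees with its final transcript. This is the setting of~\cite{LPSS}.
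It is \emph{$k$-correct} if the same holds with both partitions restricted to at
most $k$ blocks. A correct algorithm is $k$-correct for every $k$.

Let $Y$ and $N$ be the numbers of answers yes and no, so that $Q=Y+N$, and let
$K$ be the number of blocks of the input. If the input is given by a coloring
$\chi\colon[n]\to[k]$, let $N_{ij}$ be the number of queries between an item of
color $i$ and an item of color $j\ne i$. Then
\begin{equation}\label{eq:split}
 Q=Y+\sum_{i<j}N_{ij}.
\end{equation}

The following facts are known. The second is the usual Kempe chain argument;
compare~\cite{LiuMukherjee}.

\begin{lemma}\label{lem:certificate}
\leavevmode
\begin{enumerate}
\item[(a)] A correct algorithm satisfies $Y\ge n-K$ on every input.
\item[(b)] Run a $k$-correct algorithm on a coloring $\chi\colon[n]\to[k]$. If
$i\ne j$ and $S=\chi^{-1}(\{i,j\})$ is not empty, then the final query graph
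induces a connected graph on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The components of the graph of positively answered queries form a partition
that agrees with the transcript. They are therefore the $K$ blocks, and this
graph has at least $n-K$ edges.

(b) Suppose that $C\ne S$ is a component of the induced graph, and exchange the
colors $i$ and $j$ on $C$. Answers inside $C$ do not change. Answers between $C$
and $[n]\setminus S$ are negative before and after the exchange. There are no
queries between $C$ and $S\setminus C$. Hence the new coloring agrees with the
transcript. But for $u\in C$ and $v\in S\setminus C$, the truth value of
$\chi(u)=\chi(v)$ has changed. Two different partitions with at most $k$ blocks
thus agree with the transcript, a contradiction.
\end{proof}

\part{Two Colors}\label{part:two}

By Lemma~\ref{lem:certificate}, an algorithm has to connect the items of any two
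colors. In this part we determine how many negative answers this requires.

\section{Probabilistic Model}\label{sec:model}

Let $S$ be a set of $s\ge1$ items and let $\theta\ge0$. The items carry
independent signs $\xi_x$ with
\[
 \P(\xi_x=\pm1)=\frac{\exp(\pm\theta)}{2\cosh\theta}.
\]
A \emph{strategy} is a decision tree that asks whether $\xi_u=\xi_v$ and stops
only when the query graph on $S$ is connected. A query is \emph{joining} if its
ends lie in different components of the current query graph. Every run has
exactly $s-1$ joining queries.

The transcript splits each component $C$ into two \emph{sides} of opposite sign,
one of which may be empty. It thus determines the \emph{imbalance}
$d(C)=\bigl|\sum_{x\in C}\xi_x\bigr|$. This bookkeeping is standard for the
majority problem~\cite{SaksWerman,ARS}. A side is \emph{heavy} if it is at least
as large as the other side. For integers $d\ge0$ put
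\[
 \tau_d=\tanh(d\theta).
\]

\begin{lemma}\label{lem:posterior}
Condition on a transcript of positive probability after which the strategy makes
a joining query. Let this query join components with imbalances $a\ge b$.
\begin{enumerate}
\item[(a)] The new component has imbalance $a+b$ with probability
$(1+\tau_a\tau_b)/2$, and imbalance $a-b$ otherwise.
\item[(b)] The answer is no with probability at least $(1-\tau_a\tau_b)/2$.
Equality holds if both ends of the query lie on heavy sides.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a heavy side of each component $C$, and let $\varepsilon_C$ be its sign.
A sign vector produces the transcript if and only if it agrees with all answers.
These vectors correspond bijectively to the choices of
$\varepsilon_C\in\{\pm1\}$ for all $C$. The probability of such a vector is
proportional to
\[
 \exp\Bigl(\theta\sum_{x\in S}\xi_x\Bigr)
 =\prod_C\exp\bigl(\theta\,d(C)\,\varepsilon_C\bigr).
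\]
So the $\varepsilon_C$ are conditionally independent, with means $\tau_{d(C)}$.

Let the query be $\{u,v\}$, and let $\varepsilon$, $\varepsilon'$ be the signs
belonging to the two components. Then $\varepsilon=\varepsilon'$ has probability
$(1+\tau_a\tau_b)/2$, and the new imbalance is $|a\varepsilon+b\varepsilon'|$.
This gives (a). Next, $\xi_u\xi_v=\pm\varepsilon\varepsilon'$, with a sign that
is determined by the transcript. The answer no therefore has probability
$(1\mp\tau_a\tau_b)/2$. If both ends lie on heavy sides, we can choose these
sides, and the upper sign applies. This gives (b).
\end{proof}

\begin{definition}\label{def:count}
A strategy is \emph{of type ``Count''} if in every run
\begin{itemize}
\item each joining query compares an isolated item with an item on a heavy side
of its component, and
\item all other queries are answered yes.
\end{itemize}
\end{definition}

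The basic example reads the items in order and compares each new item with a
member of the current majority.

\section{A Potential Function}\label{sec:potential}

Define
\begin{equation}\label{eq:g}
 g(d)=d-\frac{\tau_d}{\tau_1}\quad\text{if $\theta>0$},\qquad
 g(d)=0\quad\text{if $\theta=0$}.
\end{equation}
In both cases $g(0)=g(1)=0$.

\begin{theorem}\label{thm:two}
For every strategy, the number $N$ of negative answers satisfies
\[
 \E N\ge\frac{s-1}{2}-\frac12\,\E\,g\Bigl(\Bigl|\sum_{x\in S}\xi_x\Bigr|\Bigr).
\]
Equality holds for every strategy of type ``Count''.
\end{theorem}

The right-hand side does not depend on the strategy. Note that the theorem
cannot be proved by comparing single queries. If $\theta>0$ and $a$ and $b$ are
large, then $\tau_a\tau_b>\tau_1$. Joining the heavy sides of two such components
is then more likely to succeed than any joining query of ``Count''. The next
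lemma shows that the advantage $\tau_a\tau_b$ is always covered by the expected
growth of $\sum_C g(d(C))$.

\begin{lemma}\label{lem:drift}
For integers $a\ge b\ge0$ we have
\begin{equation}\label{eq:drift}
 \frac{1+\tau_a\tau_b}{2}\,g(a+b)+\frac{1-\tau_a\tau_b}{2}\,g(a-b)-g(a)-g(b)
 \ge\tau_a\tau_b,
\end{equation}
with equality if $b\le1$.
\end{lemma}

\begin{proof}
For $\theta=0$ both sides vanish, so let $\theta>0$. We have
\[
 \frac{1+\tau_a\tau_b}{2}(a+b)+\frac{1-\tau_a\tau_b}{2}(a-b)=a+b\,\tau_a\tau_b.
\]
The addition formula for $\tanh$ gives
\[
 \frac{1+\tau_a\tau_b}{2}\,\tau_{a+b}+\frac{1-\tau_a\tau_b}{2}\,\tau_{a-b}
 =\frac{\tau_a+\tau_b}{2}+\frac{\tau_a-\tau_b}{2}=\tau_a.
\]
So the left-hand side of~\eqref{eq:drift} equals $b\,\tau_a\tau_b-g(b)$, and the
claim becomes
\begin{equation}\label{eq:reduced}
 g(b)\le(b-1)\,\tau_a\tau_b.
\end{equation}
For $b\in\{0,1\}$, both sides are zero. Let $b\ge2$. Since $\tanh$ is increasing
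and $\theta\ge\tanh\theta=\tau_1$,
\[
 \tau_b-\tau_1=\int_\theta^{b\theta}(1-\tanh^2x)\,dx
 \ge(b-1)\,\theta\,(1-\tau_b^2)\ge(b-1)\,\tau_1(1-\tau_b^2).
\]
Division by $\tau_1$ yields $\tau_b/\tau_1\ge b-(b-1)\tau_b^2$, that is,
$g(b)\le(b-1)\tau_b^2$. Now~\eqref{eq:reduced} follows from
$0\le\tau_b\le\tau_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For $0\le m\le s-1$, let $G_m$ be the value of $\sum_C g(d(C))$ after $m$ joining
queries. Other queries do not change this sum. We have
\[
 G_0=s\,g(1)=0,\qquad G_{s-1}=g\Bigl(\Bigl|\sum_{x\in S}\xi_x\Bigr|\Bigr).
\]
Let $I_m$ be the indicator that the $m$th joining query is answered no. Let
$\mathcal T_m$ be the transcript just before this query, and let $a\ge b$ be the
imbalances of the components that it joins. By Lemma~\ref{lem:posterior}(a), the
left-hand side of~\eqref{eq:drift} is $\E(G_m-G_{m-1}\mid\mathcal T_m)$.
Lemmas~\ref{lem:posterior}(b) and~\ref{lem:drift} therefore give
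\begin{equation}\label{eq:step}
 \E(I_m\mid\mathcal T_m)\ge\frac{1-\tau_a\tau_b}{2}
 \ge\frac12-\frac12\,\E(G_m-G_{m-1}\mid\mathcal T_m).
\end{equation}
Take expectations and sum over $1\le m\le s-1$. The sum on the right telescopes,
and $N\ge\sum_m I_m$. This proves the inequality.

Now let the strategy be of type ``Count''. An isolated item forms the heavy side
of a component of imbalance $1$. So every joining query has both ends on heavy
sides and has $b\le1$. Both inequalities in~\eqref{eq:step} are then equalities.
Moreover $N=\sum_m I_m$, because all other queries are answered yes.
\end{proof}

\part{The Cost of the Clique Algorithm}\label{part:cost}

We return to $k$ colors. The following description is that of
\cite[Definition~1 and Section~2.2]{LPSS}.

\begin{clique}
For $t=0,\dots,n-1$, sort the blocks of the partition of $[t]$ by decreasing
size. Compare item $t+1$ with one member of each block, in this order, until an
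answer is yes, and add the item to that block. If no answer is yes, open a new
block.
\end{clique}

Ties and members may be chosen by any rule that depends only on the partition of
$[t]$. The algorithm is correct. It receives one answer yes for each item that
does not open a block, so
\begin{equation}\label{eq:Ycl}
 Y^{\cl}=n-K.
\end{equation}

\section{Restriction to a Pair of Colors}\label{sec:pairs}

Fix colors $i<j$. Let $S=\chi^{-1}(\{i,j\})$, and let $\mathcal F_{ij}$ denote
the information consisting of $S$ and the colors of all items outside $S$.
Conditioning on the union of two classes is borrowed from
\cite[proof of Lemma~9]{LPSS}, where it is applied to uniform partitions.

\begin{lemma}\label{lem:restrict}
Let the colors be independent with probabilities $p_1\ge\dots\ge p_k>0$.
Condition on a value of $\mathcal F_{ij}$ with $S\ne\emptyset$. Give the items of
color $i$ the sign $+1$ and those of color $j$ the sign $-1$.
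\begin{enumerate}
\item[(a)] The signs follow the model of Section~\ref{sec:model} with
$\theta=\frac12\log(p_i/p_j)$.
\item[(b)] The queries inside $S$ of a deterministic $k$-correct algorithm form
a strategy, and this strategy receives $N_{ij}$ negative answers.
\item[(c)] For the clique algorithm, this strategy is of type ``Count''.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The signs are conditionally independent, and $+1$ has probability
$p_i/(p_i+p_j)$.

(b) The answer to a query with an end outside $S$ is determined by
$\mathcal F_{ij}$. Inserting these answers into the decision tree leaves a
decision tree on $S$. Its final query graph is connected by
Lemma~\ref{lem:certificate}(b). A query inside $S$ is answered no exactly when
its ends have the colors $i$ and $j$.

(c) The first item of $S$ causes no query inside $S$ when it is inserted.
Consider the insertion of a later item $x\in S$. By induction, the earlier items
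of $S$ form one component. Its sides are the current blocks of colors $i$ and
$j$, one of which may be empty. All other blocks answer no, so $x$ reaches the
first of the nonempty sides in the sorted order. That side is heavy, and $x$ is
still isolated within $S$. If the answer is yes, the insertion ends. Otherwise
there is at most one more query inside $S$. It goes to the block that has the
color of $x$, and is answered yes.
\end{proof}

Let $n_i$ be the number of items of color $i$. Read the items of $S$ in
increasing order, and draw an up-step for color $i$ and a down-step for color
$j$. This gives a lattice path $W_{ij}$ of length $|S|$ starting at the origin.
Let $Z_{ij}$ be the number of its points on the horizontal axis, not counting the
first and the last point of the path. The next lemma is the counterpart of the
formula for the partitioning cost of ``Count'' in~\cite{ADHKP}.

\begin{lemma}\label{lem:path}
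Suppose that the probability of a coloring depends only on $(n_1,\dots,n_k)$.
Then
\[
 \E N^{\cl}_{ij}=\E\min(n_i,n_j)+\tfrac12\,\E Z_{ij}.
\]
\end{lemma}

\begin{proof}
The insertion of an item of $S$ contributes $1$ to $N_{ij}^{\cl}$ if the block of
the other color exists and the item's own block is absent or comes later in the
order. Otherwise it contributes $0$. So a step of $W_{ij}$ that starts off the
axis contributes exactly when it moves towards the axis. There are
$(|S|-|n_i-n_j|)/2=\min(n_i,n_j)$ such steps. The first step contributes nothing.

The remaining $Z_{ij}$ steps start on the axis. Fix $t$, and consider the event
that $\chi(t+1)\in\{i,j\}$ and that the colors $i$ and $j$ occur equally often,
and at least once, in $[t]$. Exchanging these colors on $[t]$ is a
probability-preserving involution of this event. It preserves the partition of
$[t]$, and hence the order of the blocks. It moves item $t+1$ from one of the two
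blocks to the other. Thus the item contributes with conditional probability
$1/2$. Summing over $t$ completes the proof.
\end{proof}

\section{Exact and Asymptotic Cost}\label{sec:cost}

\begin{theorem}\label{thm:exact}
For independent colors with probabilities $p_1\ge\dots\ge p_k>0$,
\[
 \E Q^{\cl}=n-k+\sum_{i=1}^k(1-p_i)^n
 +\sum_{i<j}\Bigl(\E\min(n_i,n_j)+\frac{p_i+p_j}{2}\sum_{t=0}^{n-1}z_{ij}(t)\Bigr),
\]
where, with $0^0=1$,
\[
 z_{ij}(t)=\sum_{1\le r\le t/2}\frac{t!}{r!\,r!\,(t-2r)!}\,
 (p_ip_j)^r(1-p_i-p_j)^{t-2r}.
\]
\end{theorem}

\begin{corollary}\label{cor:asy}
For fixed $p_1\ge\dots\ge p_k>0$ there is $\rho<1$ such that
\[
 \E Q^{\cl}=n\sum_{i=1}^k ip_i-k+\sum_{i<j}c_{ij}+O(\rho^n),\qquad
 c_{ij}=\begin{cases}
 p_j/(p_i-p_j)&\text{if $p_i>p_j$},\\
 -1/2&\text{if $p_i=p_j$}.
 \end{cases}
\]
\end{corollary}

The zeros of the lattice paths contribute only a constant here. In the urn model
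of~\cite{ADHKP} they contribute a logarithmic term. In this model, an urn starts
with one ball of each of $k\ge2$ colors. Each item receives the color of a random
ball, which is then returned together with a new ball of the same color.

\begin{theorem}\label{thm:urn}
Put $f(0)=0$ and
\[
 f(s)=\frac{\lfloor s^2/4\rfloor}{s+1}+\frac{\Hodd_s-1}{2}\qquad(s\ge1).
\]
In the urn model,
\[
 \E Q^{\cl}=n-\frac{kn}{n+k-1}+\binom k2\sum_{s=0}^n w_sf(s),
\]
where $w_s=(s+1)\binom{n-s+k-3}{k-3}\big/\binom{n+k-1}{k-1}$ for $k\ge3$. For
$k=2$, we have $w_n=1$ and all other $w_s$ vanish. For fixed $k$,
\[
 \E Q^{\cl}=\frac{k+3}{4}\,n+\frac{k(k-1)}{8}\log n+O(1).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We have $\E K=k-\sum_i(1-p_i)^n$. The number $z_{ij}(t)$ is the probability that
the colors $i$ and $j$ occur equally often, and at least once, in $[t]$. Hence
$\E Z_{ij}=(p_i+p_j)\sum_{t<n}z_{ij}(t)$. Combine \eqref{eq:split},
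\eqref{eq:Ycl} and Lemma~\ref{lem:path}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asy}]
Since $1+\sum_{i<j}p_j=\sum_j jp_j$, it suffices to show that
$\E N^{\cl}_{ij}-np_j-c_{ij}$ is exponentially small in $n$.

Let $p_i>p_j$. By Hoeffding's inequality, $\P(n_j>n_i)$ is exponentially small in
$n$, and $z_{ij}(t)$ is exponentially small in $t$. Up to exponentially small
errors, $\E\min(n_i,n_j)$ is therefore $np_j$, and $\E Z_{ij}$ is the expected
number of returns to the axis of the infinite path. With $q=p_j/(p_i+p_j)$, this
number is
\[
 \sum_{r\ge1}\binom{2r}{r}q^r(1-q)^r=\frac1{1-2q}-1=\frac{2p_j}{p_i-p_j}.
\]
The claim follows from Lemma~\ref{lem:path}.

Let $p_i=p_j$. By Lemma~\ref{lem:restrict} and Theorem~\ref{thm:two} with
$\theta=0$, the conditional expectation of $N^{\cl}_{ij}$ is $(|S|-1)/2$ whenever
$S\ne\emptyset$. Thus $\E N^{\cl}_{ij}=np_j-\frac12+\frac12(1-2p_j)^n$.
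\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:urn}]
Multiplying the probabilities of the draws shows that a coloring has probability
\begin{equation}\label{eq:urn}
 \frac{(k-1)!\,n_1!\cdots n_k!}{(n+k-1)!}.
\end{equation}
So Lemma~\ref{lem:path} applies, and $(n_1,\dots,n_k)$ is uniform on its
$\binom{n+k-1}{k-1}$ possible values, as in \cite[Lemma~3.1]{ADHKP}. Counting
these values gives $\P(n_i=0)=(k-1)/(n+k-1)$ and $\P(|S|=s)=w_s$. In particular,
$\E K=kn/(n+k-1)$.

Condition on $\mathcal F_{ij}$ with $|S|=s\ge1$. By~\eqref{eq:urn}, the colors on
$S$ follow the urn model with two colors. After $t\le s$ steps, the height of
$W_{ij}$ is then uniform on its $t+1$ possible values. The conditional
expectations of $\min(n_i,n_j)$ and $Z_{ij}$ are therefore
\[
 \frac1{s+1}\sum_{m=0}^s\min(m,s-m)=\frac{\lfloor s^2/4\rfloor}{s+1}
 \qquad\text{and}\qquad
 \sum_{\substack{0<t<s\\ t\text{ even}}}\frac1{t+1}=\Hodd_s-1.
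\]
The exact formula follows from \eqref{eq:split}, \eqref{eq:Ycl} and
Lemma~\ref{lem:path}.

For the expansion, use $f(s)=s/4+\frac14\log(s+1)+O(1)$ and $\E|S|=2n/k$. It
remains to see that $\E\log(|S|+1)=\log n+O(1)$. For $k=2$ this is clear. For
$k\ge3$ it follows from $w_s=O(1/n)$ and
$0\le\sum_{s=0}^n\log\frac{n+1}{s+1}\le n+1$.
\end{proof}

\part{Optimality of the Clique Algorithm}\label{part:opt}

\section{Independent Colors}\label{sec:iid}

The following theorem proves \cite[Conjecture~5]{LPSS}.

\begin{theorem}\label{thm:main}
Let $n\ge1$, and let the colors be independent with probabilities
$p_1\ge\dots\ge p_k>0$. Every correct algorithm satisfies $\E Q\ge\E Q^{\cl}$.
\end{theorem}

In fact, the clique algorithm is optimal for each summand of~\eqref{eq:split}
separately. For the negative answers, this holds even against algorithms that
know the number of colors.

\begin{proposition}\label{pro:pair}
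In the setting of Theorem~\ref{thm:main}, every $k$-correct algorithm satisfies
$\E N_{ij}\ge\E N_{ij}^{\cl}$ for all $i<j$.
\end{proposition}

\begin{proof}
Condition on $\mathcal F_{ij}$. If $S$ is empty, then $N_{ij}=N_{ij}^{\cl}=0$.
Otherwise, by Lemma~\ref{lem:restrict}, both algorithms induce strategies on $S$
for the same distribution of signs, and the clique algorithm induces one of type
``Count''. Theorem~\ref{thm:two} gives
\[
 \E(N_{ij}\mid\mathcal F_{ij})\ge\E(N_{ij}^{\cl}\mid\mathcal F_{ij}).
\]
Taking expectations proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:certificate}(a) and~\eqref{eq:Ycl} give $Y\ge Y^{\cl}$ on every
input. Take expectations, add the inequalities of Proposition~\ref{pro:pair},
and use~\eqref{eq:split}.
\end{proof}

\begin{remark}
Since the clique algorithm does not depend on the probabilities, it is also
optimal for every mixture of these models. A uniformly random partition of $[n]$
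is such a mixture~\cite{Stam}. We thus recover the optimality of the clique
algorithm in that model, which is part of \cite[Theorem~2]{LPSS}.
\end{remark}

\section{Exchangeable Partitions}\label{sec:exch}

A random partition of $\N$ is \emph{exchangeable} if its law is invariant under
all permutations that move finitely many integers. Examples are the partitions
generated by P\'olya urns, by the Chinese restaurant process, and by its
two-parameter extension; see~\cite{Pitman}. The number of classes may be
infinite.

\begin{theorem}\label{thm:exch}
Let the input be the restriction to $[n]$ of an exchangeable random partition
$\Pi$ of $\N$. Every correct algorithm satisfies $\E Q\ge\E Q^{\cl}$.
\end{theorem}

\begin{proof}
We compare sampling with and without replacement, as in~\cite{DiaconisFreedman}.
Let $M\ge n$, and let $U_1,\dots,U_n$ be independent and uniform on $[M]$,
independent of $\Pi$. Define a partition $\Pi'$ of $[n]$ by putting $x$ and $y$
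into the same block when $U_x$ and $U_y$ lie in the same block of $\Pi$.

Given $\Pi$, the partition $\Pi'$ arises from independent colors. Their
probabilities are the relative sizes of the blocks of $\Pi$ within $[M]$. By
Theorem~\ref{thm:main}, the difference $Q-Q^{\cl}$ has nonnegative expectation on
the input $\Pi'$.

The $U_x$ are distinct with probability at least $1-\binom n2/M$. Conditioned on
this event, $\Pi'$ has the law of the restriction of $\Pi$ to $[n]$, by
exchangeability. Since $|Q-Q^{\cl}|\le\binom n2$, the claim follows as
$M\to\infty$.
\end{proof}

\begin{remark}\label{rem:finite}
Invariance under the permutations of $[n]$ alone is not enough. Let $n=4$, and
choose uniformly among the three partitions into two pairs. The fourth item
always belongs to the smaller of the two existing blocks, so trying that block
first saves one query.
\end{remark}

\section{A Known Number of Classes}\label{sec:promise}

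A $k$-correct algorithm can classify an item by elimination. By
Proposition~\ref{pro:pair}, this can save only positive answers on average. We
now bound the saving when the colors are equally likely.

Let $R_k(n)$ be the minimum, over randomized $k$-correct algorithms, of the
largest expected number of queries on a partition with at most $k$ blocks.
Clearly $R_2(n)=n-1$. Dvo\v{r}\'ak, Jel\'inek, Kr\'al', Kyn\v{c}l and
Saks~\cite{DJKKS} showed that $R_3(n)\sim 5n/3$. For general $k$, lower bounds
follow from those for the easier problem of finding a most frequent color:
$\Omega(kn)$ in~\cite{KST} and $kn/3-O(\sqrt n)$ in~\cite{AlonsoReingold}. An
upper bound of about $(k+1)n/2$ is given in~\cite{DMT}.

\begin{theorem}\label{thm:promise}
For $k\ge3$ and $n\ge1$,
\[
 \Bigl(\frac{k+1}{2}-\frac1{\log k}\Bigr)n-k^2\le R_k(n)
 \le\Bigl(\frac{k+1}{2}-\frac1k\Bigr)n+k^2 .
\]
The lower bound holds for the average cost under independent uniform colors.
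\end{theorem}

\begin{proof}
The upper bound comes from the known insertion algorithm. Try the existing blocks
in a uniformly random order, and omit the last query if $k$ blocks exist. An item
that joins one of $b$ blocks costs $(b+1)/2\le k/2$ queries on average if $b<k$,
and $(k+1)/2-1/k$ if $b=k$. At most $k$ items open a block, each at a cost below
$k$.

For the lower bound, run a deterministic $k$-correct algorithm on independent
uniform colors. Lemma~\ref{lem:restrict} and Theorem~\ref{thm:two} with
$\theta=0$ give $\E N_{ij}\ge(2n/k-1)/2$. Hence
\begin{equation}\label{eq:Nuniform}
 \E N\ge\frac{k-1}{2}\,n-\frac{k(k-1)}{4}.
\end{equation}
We combine this with a weighted form of Kraft's inequality. Put
\[
 \alpha=\log\frac{k+1}{2},\qquad\beta=\log\frac{k+1}{k-1}.
\]
Then $\exp(-\alpha)+\exp(-\beta)=1$, so the values $\exp(-\alpha Y-\beta N)$ at
the leaves of the decision tree sum to at most $1$. Different partitions with at
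most $k$ blocks reach different leaves, and each has probability at most
$k!/k^n$. Therefore $\E\exp(-\alpha Y-\beta N)\le k!/k^n$. Jensen's inequality
yields
\[
 \alpha\,\E Y+\beta\,\E N\ge n\log k-\log k!.
\]
Since $k\ge3$, we have $\alpha\ge\beta>0$. Add $\alpha-\beta$
times~\eqref{eq:Nuniform} and divide by $\alpha$ to obtain
\[
 \E Q\ge\Bigl(\frac{k-1}{2}+\frac{\log k-\beta(k-1)/2}{\alpha}\Bigr)n
 -\frac{\log k!}{\alpha}-\frac{k(k-1)}{4}.
\]
We have $\beta(k-1)/2\le1<\log k$ and $\frac12\log k\le\alpha\le\log k$. So the
coefficient of $n$ is at least $(k+1)/2-1/\log k$, and the subtracted terms total
at most $2k+k(k-1)/4\le k^2$.
\end{proof}

\section{Future Work}\label{sec:future}

Theorem~\ref{thm:promise} leaves a gap of order $1/\log k$ in the coefficient of
$n$. The upper bound has the right coefficient for $k\le3$, and we do not know
whether this is so for all $k$. More generally, one may ask whether a promise of
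at most $k$ classes can save more than $p_kn+o(n)$ queries on average.

Remark~\ref{rem:finite} shows that an algorithm can profit from knowing the exact
class sizes. We have not determined the optimal algorithm in that situation.
Finally, our results concern expectations. It would be interesting to know
whether the clique algorithm also minimizes the expectation of every increasing
convex function of the number of queries.

\end{document}
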